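# Griffiths' Theorem for Singular Hypersurfaces via the Affine Cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Dimca and Saito which expresses the Hodge and pole order filtrations of a projective hypersurface complement through the Brieskorn module. No vanishing theorem for the Hodge filtration on projective space is used. Instead we choose a representative of a class on the affine cone, and take its residue along the lines through the origin.

## Introduction

Let $f\in\mathbf C[x_0,\dots,x_n]$ be a reduced homogeneous polynomial of degree $d\ge1$, where $n\ge2$. Write $Y$ for its zero locus in $X=\mathbf P^n$, and put $U=X\setminus Y$. For smooth $Y$, Griffiths [9] showed that $F^{n-q}H^n(U,\mathbf C)$ consists of the classes of rational $n$-forms with a pole of order at most $q+1$ along $Y$. For singular $Y$ only one inclusion survives [4]. Dimca and Saito [6] obtained an exact statement by using the Hodge filtration $F$ of the mixed Hodge module $\mathcal O_X(*Y)$, see [13].

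To state it, define $P_q\mathcal O_X(*Y)$ to be $\mathcal O_X((q+1)Y)$ for $q\ge0$, and $0$ for $q<0$. For $G=F$ or $P$, put
$$
G_q\omega_X(*Y)=\Omega_X^n\otimes G_q\mathcal O_X(*Y),\qquad
G^p\Omega_X^j(*Y)=\Omega_X^j\otimes G_{j-p}\mathcal O_X(*Y).
$$
The second formula defines a subcomplex of the de Rham complex. By definition, $P^pH^n(U,\mathbf C)$ is the image of $\mathbf H^n(X,P^p\Omega_X^\bullet(*Y))$. For $y\in\operatorname{Sing}Y$, let $b_y(s)$ be the Bernstein–Sato polynomial of a local equation of $Y$, and let $-\alpha_{Y,y}$ be the largest root of $b_y(s)/(s+1)$. Let $\alpha_Y$ be the minimum of the $\alpha_{Y,y}$, with $\alpha_Y=+\infty$ for smooth $Y$.

Let $\Omega^\bullet$ be the complex of polynomial forms on $\mathbf A^{n+1}$, graded by $\deg x_i=\deg\mathrm dx_i=1$. The Brieskorn module
$$
\mathcal H_f=\Omega^{n+1}/\mathrm df\wedge\mathrm d\Omega^{n-1}
$$
is a graded $\mathbf C[t]$-module, with $t$ acting as $f$. We denote its quotient by the torsion submodule by $\overline{\mathcal H}_f$, and the degree $k$ part of this quotient by $\overline{\mathcal H}_{f,k}$. Put
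$$
\xi=\tfrac1d\textstyle\sum_i x_i\,\partial/\partial x_i,\qquad
\mathrm dx=\mathrm dx_0\wedge\dots\wedge\mathrm dx_n,\qquad
\eta_0=\iota_\xi\,\mathrm dx,
$$
where $\iota_\xi$ is contraction with $\xi$. Since $\eta_0$ trivializes $\Omega^n_X(n+1)$, the global sections of $P_q\omega_X(*Y)$ are the forms $f^{-q-1}g\eta_0$ with $g$ a homogeneous polynomial of degree $(q+1)d-n-1$. Sending such a form to its de Rham class, and to the class of $g\,\mathrm dx$, gives maps
$$
H^n(U,\mathbf C)\xleftarrow{\ a_q\ }\Gamma(X,P_q\omega_X(*Y))\xrightarrow{\ b_q\ }\overline{\mathcal H}_{f,(q+1)d}.
\tag{0.1}
$$
The map $b_q$ is onto by construction.

**Theorem 1** (Dimca and Saito [6, Theorem 1]). *Let $q\in\mathbf Z$.*

*(i) The maps $a_q$ and $b_q$ have the same kernel, and they induce an isomorphism*
$$
P^{n-q}H^n(U,\mathbf C)\cong\overline{\mathcal H}_{f,(q+1)d}.
$$
*These isomorphisms turn the inclusion $P^{n-q+1}\subset P^{n-q}$ into $t:\overline{\mathcal H}_{f,qd}\hookrightarrow\overline{\mathcal H}_{f,(q+1)d}$. If $q\ge n-1$, then $P^{n-q}H^n(U,\mathbf C)=H^n(U,\mathbf C)$.*

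*(ii) The isomorphism in (i) carries $F^{n-q}H^n(U,\mathbf C)$ onto $b_q\bigl(\Gamma(X,F_q\omega_X(*Y))\bigr)$. If $q\le\alpha_Y-1$, then*
$$
F^{n-q}H^n(U,\mathbf C)\cong\overline{\mathcal H}_{f,(q+1)d}.
$$

The difficulty is in (ii). A class in $F^{n-q}$ is given by a hypercohomology class, and one has to represent it by a global section. Dimca and Saito do this by proving that the sheaves $F^p\Omega_X^j(*Y)$ have no higher cohomology [6, Proposition 2.2]. Their proof is a nested induction, using the strictness of the Hodge filtration, restriction to a non-characteristic hyperplane, the Euler sequence and a spectral sequence.

The vanishing can also be obtained from a theorem of Mustață and Popa [12, Theorem 25.3], which Dutta [8] extended to toric varieties. That route combines the Kodaira–Saito and Artin vanishing theorems with a Koszul resolution, a spectral sequence and an induction. The recent account of Kim and Tenie [11, §2.1] relies on the proposition of [6].

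We show that this vanishing is not needed for Theorem 1. Pull the class back to $\mathbf A^{n+1}\setminus f^{-1}(0)$ and multiply it by $\mathrm df/f$. The ambient space is now affine, so the required global section exists automatically. A residue brings this section back to $X$. In a chart the residue is a Laurent coefficient, and therefore it preserves $F$.

The dictionary between forms on $U$ and homogeneous forms on the cone is classical, see [9], [5, Ch. 6] and [6, §1]. Our proof of (i) is a condensed form of the one in [6]. What we believe to be new is the proof of Proposition 2.2, where the affineness of the cone takes the place of the vanishing theorem. No result of [6] is used.

Sect. 1 introduces the residue and compares exact forms with the relations in the Brieskorn module. Sect. 2 lists the general facts that we quote, and proves Theorem 1.

## 1. Residues on the affine cone

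**1.1.** Put $V=\mathbf A^{n+1}$, $Z=f^{-1}(0)\subset V$ and $W=V\setminus Z$. Let $\pi:V\setminus\{0\}\to X$ be the projection, so that $W=\pi^{-1}(U)$. All forms and sheaves are algebraic. As $U$ and $W$ are smooth and affine, their cohomology is computed by $\Gamma(U,\Omega_U^\bullet)$ and $\Omega^\bullet[f^{-1}]$ respectively [10]. The map $\pi^*$ is injective, and we use it to regard forms on $U$ as forms on $W$.

For $\omega\in\Omega^{j+1}[f^{-1}]$, let $\omega_0$ be its homogeneous component of degree $0$. Define the *residue* of $\omega$ by
$$
\rho(\omega)=\iota_\xi\,\omega_0 .
$$

We compute it over the chart $X_i=\{x_i\ne0\}\subset X$. The function $u=x_i$ identifies $V_i:=\pi^{-1}(X_i)$ with $X_i\times\mathbf C^*$. We have $\xi=\frac1d\,u\,\partial/\partial u$, and $f=u^dh$ with $h$ a function on $X_i$. Setting $\theta=\mathrm d(u^d)/u^d$, we get
$$
\iota_\xi\theta=1,\qquad \frac{\mathrm df}f=\theta+\frac{\mathrm dh}h .
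\tag{1.1.1}
$$
On $W\cap V_i=(U\cap X_i)\times\mathbf C^*$ there is a unique finite expansion
$$
\omega=\sum_{k\in\mathbf Z}u^k(\theta\wedge\beta_k+\gamma_k),
\tag{1.1.2}
$$
where the $\beta_k$ and $\gamma_k$ are forms on $U\cap X_i$. Scalar multiplication on $V$ acts only on $u$, so the $k$-th summand is the component of degree $k$. Hence
$$
\rho(\omega)=\beta_0\quad\text{over } U\cap X_i.
\tag{1.1.3}
$$

**1.2. Lemma.** *The map $\rho$ sends $\Omega^{j+1}[f^{-1}]$ to $\Gamma(U,\Omega_U^j)$. For any forms $\omega$ on $W$ and $\sigma$ on $U$, we have*
$$
\rho(\mathrm d\omega)=-\mathrm d\rho(\omega),\qquad
\rho\Bigl(\frac{\mathrm df}f\wedge\sigma\Bigr)=\sigma .
$$

*Proof.* By (1.1.3), $\rho(\omega)$ is the pull-back of a form on each $U\cap X_i$. These forms agree on overlaps because $\pi^*$ is injective. The coefficient of $u^k\theta$ in the expansion of $\mathrm d\omega$ is $\frac kd\gamma_k-\mathrm d\beta_k$, and taking $k=0$ gives the first formula. The second follows from (1.1.1) and (1.1.3). ∎

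**1.3. Lemma.** *Let $k\ge1$, and let $\omega=g\,\mathrm dx\in\Omega^{n+1}$ be homogeneous of degree $kd$. Then the form $\sigma=f^{-k}g\eta_0$ is exact on $U$ if and only if $\omega$ is zero in $\overline{\mathcal H}_f$.*

*Proof.* A polynomial in $t$ with nonzero constant term acts injectively on $\mathcal H_f$, as one sees from components of lowest degree. So $\omega$ is zero in $\overline{\mathcal H}_f$ if and only if
$$
f^m\omega=\mathrm df\wedge\mathrm d\beta\quad\text{for some } m\ge0,\ \beta\in\Omega^{n-1}.
\tag{1.3.1}
$$
If (1.3.1) holds, then $f^{-k}\omega=-\mathrm d(f^{-k-m}\mathrm df\wedge\beta)$. Hence $\sigma=\rho(f^{-k}\omega)$ is exact by Lemma 1.2.

Conversely, suppose $\sigma$ is exact. On $W$ we can write $\sigma=\mathrm d(f^{-l}\beta)$ with $\beta\in\Omega^{n-1}$ and $l\ge k$. Contracting the identity $\mathrm df\wedge\omega=0$ with $\xi$ gives $f\omega=\mathrm df\wedge\iota_\xi\omega$. Therefore
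$$
f^{-k}\omega=\frac{\mathrm df}f\wedge\sigma=f^{-l-1}\,\mathrm df\wedge\mathrm d\beta,
$$
which is (1.3.1) with $m=l+1-k$. ∎

## 2. Global representatives for the Hodge filtration

**2.1.** For a reduced divisor $D$ on a smooth variety $T$, the $F_q\mathcal O_T(*D)$ are coherent subsheaves of $\mathcal O_T(*D)$. We define $F^p\Omega_T^\bullet(*D)$ as in the introduction. We shall use the following standard facts.

**(a)** (Deligne [3, II, §3.2 and III, §8.2].) The Hodge filtration on the cohomology of smooth varieties is preserved by pull-backs, and the cup product sends $F^p\otimes F^{p'}$ into $F^{p+p'}$. The class of $\mathrm dt/t$ lies in $F^1H^1(\mathbf C^*,\mathbf C)$. If $\overline S$ is a smooth compactification of $S$ with normal crossing boundary, then $H^j(S,\mathbf C)/F^1\cong H^j(\overline S,\mathcal O_{\overline S})$.

**(b)** (Saito [13]; see also [7, (1.1.1)] and [12, §7].) The filtration $F$ induces Deligne's filtration. That is, for projective $T$,
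$$
F^pH^j(T\setminus D,\mathbf C)=\operatorname{Im}\bigl(\mathbf H^j(T,F^p\Omega_T^\bullet(*D))\to H^j(T\setminus D,\mathbf C)\bigr).
$$

**(c)** (See [12, §15].) If $\varphi:T'\to T$ is smooth, then $F_q\mathcal O_{T'}(*\varphi^*D)=\varphi^*F_q\mathcal O_T(*D)$. We need this only for open embeddings and for the projection $T\times\mathbf C^*\to T$.

**(d)** (Saito [14, Proposition 0.9 and Theorem 0.11].) We have $F_q\mathcal O_X(*Y)\subset P_q\mathcal O_X(*Y)$. Equality holds outside $\operatorname{Sing}Y$, and also near $y\in\operatorname{Sing}Y$ if $q\le\alpha_{Y,y}-1$.

**(e)** (Bott [1].) We have $H^k(\mathbf P^n,\Omega_{\mathbf P^n}^j(m))=0$ for $k>0$ and $m>0$.

**2.2. Proposition.** *Let $j\ge0$, $p\in\mathbf Z$ and $q=j-p$. Then $F^pH^j(U,\mathbf C)$ is the set of classes of closed forms in $\Gamma(X,\Omega_X^j\otimes F_q\mathcal O_X(*Y))$.*

*Proof.* Such classes lie in $F^p$ by (b). For the other inclusion, let $\sigma$ be a closed $j$-form on $U$ whose class lies in $F^p$. The form $\mathrm df/f$ is the pull-back of $\mathrm dt/t$ by $f:W\to\mathbf C^*$, so (a) gives
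$$
\Bigl[\frac{\mathrm df}f\wedge\sigma\Bigr]\in F^{p+1}H^{j+1}(W,\mathbf C).
$$
Embed $V$ in $T=\mathbf P^{n+1}$, and let $D$ be the reduced divisor $T\setminus W$. By (b) and (c), this class is in the image of the composite of the restriction maps
$$
\mathbf H^{j+1}(T,F^{p+1}\Omega_T^\bullet(*D))\to
\mathbf H^{j+1}(V,F^{p+1}\Omega_V^\bullet(*Z))\to H^{j+1}(W,\mathbf C).
$$
Coherent sheaves on the affine variety $V$ have no higher cohomology. So the middle group is the cohomology of the complex of global sections. Since $(j+1)-(p+1)=q$, we obtain
$$
\omega\in\Gamma(V,\Omega_V^{j+1}\otimes F_q\mathcal O_V(*Z)),\quad
\tau\in\Omega^j[f^{-1}]
\quad\text{with}\quad
\omega=\frac{\mathrm df}f\wedge\sigma+\mathrm d\tau .
$$
Lemma 1.2 gives $\rho(\omega)=\sigma-\mathrm d\rho(\tau)$. Thus $\rho(\omega)$ is closed and has the same class as $\sigma$.

We now check that $\rho(\omega)$ has coefficients in $F_q\mathcal O_X(*Y)$ on each chart $X_i$. By (c),
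$$
\Gamma(V_i,F_q\mathcal O_V(*Z))=\bigoplus_{k\in\mathbf Z}u^k\,\Gamma(X_i,F_q\mathcal O_X(*Y)).
$$
The form $\theta$ and the differentials of the affine coordinates of $X_i$ form a basis of $\Omega^1_{V_i}$. So every $\beta_k$ in the expansion (1.1.2) of $\omega$ has coefficients in $\Gamma(X_i,F_q\mathcal O_X(*Y))$. In particular this holds for $\beta_0=\rho(\omega)$. ∎

**2.3. Proof of Theorem 1.** If $q<0$, the complex $P^{n-q}\Omega_X^\bullet(*Y)$ is zero, and so is its subcomplex $F^{n-q}\Omega_X^\bullet(*Y)$. Also $\overline{\mathcal H}_{f,(q+1)d}=0$, because $\Omega^{n+1}$ has no elements of degree $\le0$ other than zero. We may therefore assume $q\ge0$.

(i) Each nonzero term of $P^{n-q}\Omega_X^\bullet(*Y)$ is isomorphic to $\Omega_X^j(m)$ for some $m>0$. By (e), the hypercohomology of this complex is computed by global sections. So the image of $a_q$ is $P^{n-q}H^n(U,\mathbf C)$. Lemma 1.3 with $k=q+1$ says that $\operatorname{Ker}a_q=\operatorname{Ker}b_q$. Since $b_q$ is onto, we get the isomorphism. The statement about $t$ follows from the identity
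$$
f^{-q}g\eta_0=f^{-q-1}(fg)\eta_0 .
$$
A smooth compactification $\overline U$ of $U$ is rational, so $H^n(\overline U,\mathcal O_{\overline U})=0$. Hence $F^1H^n(U,\mathbf C)=H^n(U,\mathbf C)$ by (a). For $q\ge n-1$, (b) and (d) give $F^1\subset P^1\subset P^{n-q}$ on $H^n(U,\mathbf C)$, so $P^{n-q}$ is the whole space.

(ii) Proposition 2.2 with $j=n$ and $p=n-q$ gives
$$
F^{n-q}H^n(U,\mathbf C)=a_q\bigl(\Gamma(X,F_q\omega_X(*Y))\bigr).
$$
By (i), this subspace corresponds to $b_q\bigl(\Gamma(X,F_q\omega_X(*Y))\bigr)$. If $q\le\alpha_Y-1$, then $F_q=P_q$ on all of $X$ by (d), and this image is $\overline{\mathcal H}_{f,(q+1)d}$. ∎

**2.4. Remarks.** (i) The facts (a)–(c) used for Proposition 2.2 are not special to projective space, whereas the proposition fails for a general smooth projective $X$ with an ample divisor $Y$. For instance, let $X$ be a curve of genus $g\ge2$ and $Y$ a point. Then $F^0H^1(U,\mathbf C)$ has dimension $2g$, while $F_1\omega_X(*Y)=\omega_X(2Y)$ has only $g+1$ independent sections. The property of $\mathbf P^n$ on which the proof rests is that its tautological $\mathbf C^*$-bundle is open in a *smooth* affine variety.

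(ii) At the vertex of the cone we use nothing about $F_q\mathcal O_V(*Z)$ except its coherence. In particular we do not need the fact that the Hodge filtration of a monodromic mixed Hodge module is graded, which is due to T. Saito [15] and to Chen and Dirks [2].

(iii) The argument does not reprove the vanishing theorem [6, Proposition 2.2]. That theorem gives the further information that an exact global section of $F^p\Omega_X^j(*Y)$ has a primitive in $\Gamma(X,F^p\Omega_X^{j-1}(*Y))$, which is used in [7] and [11]. Theorem 1 makes no such assertion, because there the relations among the forms are described by $\overline{\mathcal H}_f$.
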